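\documentclass{amsart}
\usepackage{stmaryrd}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ques}{Question}[section]

\def \htop{\mathsf{h_{top}}}
\def \hhyp{\mathsf{h_{hyp}}}
\def \ef{\mathsf{ef}}
\def \Id{\mathsf{Id}}
\def \Z{\mathbb{Z}}
\def \R{\mathbb{R}}
\def \T{\mathbb{T}}

\begin{document}

\title[Strictly ergodic models in toral automorphisms]{Strictly ergodic models and topological universality for toral automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an aperiodic subshift embeds topologically in any toral automorphism of larger entropy, after passing to an extension which is one-to-one off a null set. Consequently the Jewett--Krieger theorem holds inside every toral automorphism, hyperbolic or not.
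\end{abstract}

\maketitle

\section{Introduction}

A \textbf{strictly ergodic model} of an ergodic measure preserving transformation is a minimal and uniquely ergodic topological system\footnote{Topological systems are homeomorphisms of nonempty compact metric spaces. Subshifts are two-sided, on finite alphabets, and the shift map is always written $T$. A topological system is aperiodic when it has no periodic point.} whose invariant measure is isomorphic to the given one. By the Jewett--Krieger theorem \cite{Jew,Kr1}, an aperiodic ergodic transformation of finite entropy has such a model among subshifts. One may ask for a model among the closed invariant subsets of a prescribed system. Krieger's embedding theorem \cite{Kr2} provides one in any mixing subshift of finite type of larger entropy. The same follows for hyperbolic toral automorphisms, which contain mixing subshifts of finite type of almost full entropy.

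We study this problem for an arbitrary matrix $A\in GL_d(\Z)$ acting on $\T^d=\R^d/\Z^d$. Recall that $A$ is \textbf{ergodic} when no eigenvalue is a root of unity, and \textbf{hyperbolic} when no eigenvalue has modulus one. The companion matrix of $t^4-t^3-t^2-t+1$ is ergodic but not hyperbolic.

The invariant measures of $A$ are known to be plentiful. Answering a question of D.~Lind and J.-P.~Thouvenot \cite{LT}, A.~Quas and T.~Soo \cite{QS} realized every aperiodic ergodic transformation of entropy less than $\htop(A)$ by an $A$-invariant measure. For ergodic $A$, which has a weak form of specification \cite{Mar}, the theorems of D.~Burguet \cite{Bur} and of N.~Chandgotia and T.~Meyerovitch \cite{CM} embed all the invariant measures of a Borel system at once. These embeddings are only measurable, and they give no control of the other invariant measures living on the closure of the image.

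Closed invariant sets behave very differently in the nonhyperbolic case. E.~Lindenstrauss and K.~Schmidt proved that for a totally irreducible, ergodic, nonhyperbolic $A$, every proper closed invariant set meets each central leaf in a compact set \cite{LS1}, and every continuous equivariant map from a mixing subshift of finite type to $\T^d$ is constant \cite{LS2}. The difficulty of constructing closed invariant sets is emphasized in the survey \cite{Sch}. X.~Hou, W.~Lin, X.~Tian, Y.~Yuan and X.~Zhao \cite{HLTYZ} recently asked, for systems with hyperbolic features, whether every submaximal entropy is attained on a strictly ergodic set, and whether the measures on such sets are dense. Their answers, like the related results in \cite{LO,AOR}, rest on shadowing, on horseshoes or on a symbolic structure. We are not aware of any earlier construction of a strictly ergodic set of positive entropy for the matrix above.\\

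A Borel set is \textbf{full} when it has measure one for every invariant probability measure, and \textbf{null} when its complement is full. An extension $\pi:Y\rightarrow X$ is \textbf{strongly isomorphic} when the points of $X$ with a single preimage form a full set (see \cite{DG,GS}). Then $\pi$ induces an affine homeomorphism between the simplices of invariant measures, and it is an isomorphism for each of these measures. In particular $\htop(Y)=\htop(X)$.

Our main result says that Krieger's embedding theorem survives in the nonhyperbolic case, up to such an extension.

\begin{theo}\label{main}
Let $A\in GL_d(\Z)$ and let $X$ be an aperiodic subshift with $\htop(X)<\htop(A)$. There is a closed $A$-invariant set $Y\subset\T^d$ which is topologically conjugate to a subshift and is a strongly isomorphic extension of $X$. When $X$ is minimal, $Y$ may be chosen minimal.
\end{theo}

We can also prescribe where the invariant measures of $Y$ lie.

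\begin{theo}\label{loc}
Assume $A$ is ergodic. Let $\nu$ be an ergodic $A$-invariant measure and $\mathcal N$ a weak-$*$ neighborhood of $\nu$. If $\htop(X)<h(\nu)$, the set $Y$ of Theorem \ref{main} may be chosen so that all its invariant measures belong to $\mathcal N$.
\end{theo}

Applying Theorem \ref{main} to a symbolic Jewett--Krieger model solves the problem we started with.

\begin{cor}\label{jk}
Every aperiodic ergodic transformation of entropy less than $\htop(A)$ has a strictly ergodic model which is a closed $A$-invariant subset of $\T^d$.
\end{cor}

There are infinite strictly ergodic subshifts of any entropy \cite{Gri}. Moreover every nonnegative upper semicontinuous affine function on a metrizable Choquet simplex is the entropy function of an infinite minimal subshift \cite{DS}. We therefore obtain the following.

\begin{cor}
\begin{enumerate}
\item Every $h\in[0,\htop(A))$ is the entropy of a strictly ergodic subset of $\T^d$. If $A$ and $\nu$ are ergodic and $h<h(\nu)$, the measure on this subset may be taken arbitrarily close to $\nu$.
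\item Every upper semicontinuous affine function from a metrizable Choquet simplex to $[0,\htop(A))$ is, up to an affine homeomorphism, the entropy function of a minimal subset of $\T^d$.
\end{enumerate}
\end{cor}

The extension in Theorem \ref{main} cannot be dispensed with. Let $\hhyp(A)$ be the entropy of $A$ on the largest invariant subtorus on which it is hyperbolic. For the matrix above $\hhyp(A)=0$.

\begin{theo}\label{sharp}
Every aperiodic subshift of entropy less than $\hhyp(A)$ embeds topologically in $(\T^d,A)$. For any $h>\hhyp(A)$, some aperiodic subshift of entropy less than $h$ does not.
\end{theo}

Our method needs the neutral directions to be rotated by irrational angles. It does not reach, for example, the automorphisms of the Heisenberg nilmanifold.

\begin{ques}
Does Corollary \ref{jk} hold for all ergodic automorphisms of nilmanifolds and of compact metrizable groups?
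\end{ques}

Let us describe the proof. As in \cite{LS2}, we view an orbit as a sequence of integer vectors together with a central coordinate, which is driven by an isometric cocycle. We must choose the integer vectors so that this cocycle becomes a continuous coboundary. Its measurable analogue is Lind's splitting theorem \cite{Li1}. Specification can bring the central coordinate back to zero with any precision, but it does so along a long uncontrolled piece of orbit, and such pieces create unwanted invariant measures. We therefore compose each correction out of corrections of the previous scale, placed in positions which were kept free for this purpose. Nested markers with a small reserved part in each block, and a distinguished orbit for synchronization, are techniques we take from \cite{Kr2,Bur}. A neutral coordinate is also controlled at every scale in \cite{BBD}. The new point is a steering lemma, which shows that the ability to make corrections passes from one scale to the next.

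Section 2 deals with isometric cocycles and does not involve the torus. In Section 3 we deduce a shadowing property and prove Theorems \ref{main} and \ref{loc}. Theorem \ref{sharp} is proved in Section 4.

\section{Isometric cocycles over a subshift}

\subsection{Markers and extensions}
A \textbf{section} of a zero-dimensional system $(X,T)$ is a clopen set $U$ which meets every orbit. The \textbf{$U$-markers} of $x\in X$ are the integers $n$ with $T^nx\in U$. If $a<a'$ are consecutive markers, the interval of integers $\llbracket a,a'-1\rrbracket$ is a \textbf{$U$-block} of $x$. By compactness the blocks partition $\Z$ and their lengths are bounded independently of $x$.

\begin{lemma}[Krieger \cite{Kr2}, see also \cite{Dow}]\label{mark}
An aperiodic zero-dimensional system has, for every $n\geq 1$, a section all of whose blocks have length $n$ or $n+1$.
\end{lemma}

The usual statement gives a section with blocks of length at least $n^2$. One then cuts each block into intervals of length $n$ or $n+1$, by a rule depending only on its length.

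Functions and sections on $X$ will be regarded, without change of notation, as functions and sections on any extension of $X$. Since invariant measures lift to extensions, a composition of two strongly isomorphic extensions is strongly isomorphic.

\subsection{Continuous solutions of the cohomological equation}
Throughout this section $E\neq\{0\}$ is a Euclidean space and $R$ is a linear isometry of $E$ with no root of unity among its eigenvalues. We fix a linear surjection $p:\R^m\rightarrow E$ and we put $D=\{0,\pm e_1,\dots,\pm e_m\}$, where $(e_i)$ is the canonical basis of $\R^m$.

\begin{prop}\label{core}
For all $r_0,\epsilon>0$ there is an integer $\ell$ with the following property. Let $X$ be an aperiodic subshift, $U$ a section with blocks of length at least $\ell$, and $g:X\rightarrow E$ a continuous map with $|g|\leq r_0$ which vanishes outside $U$. Then there are a subshift $\Omega\subset X\times D^\Z$, which is a strongly isomorphic extension of $X$, and a continuous map $u:\Omega\rightarrow E$ such that for all $\omega=(x,c)\in\Omega$:
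\begin{enumerate}
\item $u(\omega)=Ru(T^{-1}\omega)+g(x)+p(c_0)$,
\item $c_0=0$ and $|u(\omega)|\leq\epsilon$, unless $0$ is one of the first $\ell$ times of a $U$-block of $x$.
\end{enumerate}
\end{prop}

The proof occupies the rest of the section. We begin with the steering lemma. It allows us to reach a target with arbitrary precision, using vectors of a fixed size at times which we do not choose, and without straying far on the way.

\begin{lemma}\label{steer}
Let $\mathcal F$ be a finite family of bases of $E$ whose vectors have norm at most $r$, and let $G,r',\eta>0$. There is an integer $s$ as follows. For all integers $n_1<\dots<n_s$ with $n_{i+1}-n_i\leq G$, all $F_1,\dots,F_s\in\mathcal F$ and all $v\in E$ with $|v|\leq r'$, there are vectors $v_i\in F_i\cup(-F_i)\cup\{0\}$ with
$$\Big|\sum_{i=1}^sR^{-n_i}v_i-v\Big|\leq\eta\quad\text{and}\quad\Big|\sum_{i=1}^jR^{-n_i}v_i\Big|\leq|v|+2r\ \text{ for all }j\leq s.$$
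\end{lemma}

\begin{proof}
Let $q=\dim E$ and take $\theta>0$ with $3q\theta\leq1$ and $2q\theta r\leq\eta$. As $O(E)$ is compact and $\mathcal F$ is finite, there is $s_0$ such that any $s_0$ consecutive indices contain a pair $i<i'$ with
$$F_i=F_{i'}\quad\text{and}\quad\|R^{-n_i}-R^{-n_{i'}}\|\leq\theta.$$
We divide the indices into consecutive groups of size $s_0$ and select one such pair in each group. Put $l=n_{i'}-n_i$. For $f\in F_i$, the choice $v_i=\pm f$, $v_{i'}=\mp f$ contributes $\pm R^{-n_i}(\Id-R^{-l})f$ to the sum. The map $\Id-R^{-l}$ is invertible by the assumption on $R$. Hence $(\Id-R^{-l})F_i$ is a basis, whose vectors have norm at most $\theta r$. We call it the basis of the group.

Since $1\leq l\leq s_0G$, only finitely many bases can arise in this way. Let $K\geq 1$ be an integer which bounds the coordinates, in each of them, of all vectors of norm at most $r'$. When $s$ is large enough, the pigeonhole principle gives $qK$ groups which have the same basis $(b_1,\dots,b_q)$ and whose isometries $R^{-n_i}$ are within $1/K$ of a common $Q\in O(E)$. Write $Q^{-1}v=\sum_at_ab_a$, so that $|t_a|\leq K$.

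We use these groups in their natural order, in $K$ rounds of $q$ groups each. The $a^{th}$ group of the $k^{th}$ round contributes $\sigma R^{-n_i}b_a$, where
$$\sigma=\lfloor kt_a/K\rfloor-\lfloor(k-1)t_a/K\rfloor\in\{-1,0,1\}.$$
All the other $v_i$ are zero. If every $R^{-n_i}$ were equal to $Q$, the sum after $k$ rounds would be $Q\sum_a\lfloor kt_a/K\rfloor b_a$, which is within $q\theta r$ of $kv/K$. Replacing $Q$ by the actual isometries changes this sum by at most $qK\cdot\theta r/K=q\theta r$. For $k=K$ we get the first inequality. An unfinished round adds at most $q\theta r$ and an unfinished pair at most $r$. Thus all partial sums have norm at most $|v|+3q\theta r+r\leq|v|+2r$.
\end{proof}

\subsection{Admissible controls}
Let $X$ and $g$ be as in Proposition \ref{core}. A \textbf{control} on a finite interval of integers $I$ is an element $c$ of $D^I$. Its \textbf{effect}, and its \textbf{drift} over $x\in X$, are
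$$\ef(c)=\sum_{n\in I}R^{-n}p(c_n),\qquad\Delta_I(x,c)=\sum_{n\in I}R^{-n}\big(g(T^nx)+p(c_n)\big).$$
A translation of time multiplies these vectors by a power of $R$, so it preserves their norms.

\begin{defi}\label{sch}
Let $V$ be a section. A \textbf{scheme} on $V$ with precision $\rho$ and length $l$ assigns to each $x\in X$ and each $V$-block $I$ of $x$ a control $\bar c_I$ on $I$, the \textbf{default}, and a set $\mathcal M_I$ of controls on $I$, the \textbf{moves}, such that:
\begin{enumerate}
\item with $a=\min I$, the translate of $(I,\bar c_I,\mathcal M_I)$ by $-a$ is a locally constant function of $T^ax\in V$;
\item $0\in\mathcal M_I=-\mathcal M_I$, each move $w$ vanishes outside the first $l$ times of $I$, and $\bar c_I+w\in D^I$;
\item $|\Delta_I(x,\bar c_I)|<\rho$;
\item $|\ef(w)|\leq4\rho$ for each move $w$, and every $v\in E$ with $|v|\leq3\rho$ is within $\rho$ of the effect of some move.
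\end{enumerate}
The controls $\bar c_I+w$ with $w\in\mathcal M_I$ are said to be \textbf{admissible}.
\end{defi}

By (3) and (4), an admissible control has drift of norm less than $5\rho$. By (4), the effects of the moves of a block lie in no hyperplane, so they span $E$.

\begin{lemma}\label{first}
For all $r_0,\rho>0$ there is $\ell$ such that, for all $X$, $U$ and $g$ as in Proposition \ref{core}, there is a scheme on $U$ with precision $\rho$ and length $\ell$ whose admissible controls vanish outside the first $\ell$ times of each block.
\end{lemma}

\begin{proof}
Choose a basis $F$ of $E$ among the vectors $p(e_i)$. Lemma \ref{steer} with $\mathcal F=\{F\}$, $G=1$, $r'=\max(r_0,3\rho)$ and $\eta=\rho/2$ gives an integer $s$. We put $\ell=2s$.

Let $I$ be a $U$-block of $x$ and $a=\min I$. Then $\Delta_I(x,c)=R^{-a}g(T^ax)+\ef(c)$. So there is a control supported on the first $s$ times of $I$ whose drift has norm less than $\rho$. This is an open condition on $T^ax$ and $U$ is compact and zero-dimensional. Hence the control may be chosen locally constant, and we take it as the default. The moves are all the controls supported on the next $s$ times whose effect has norm at most $4\rho$. They satisfy (4), again by Lemma \ref{steer}.
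\end{proof}

We now refine a scheme. The blocks of the old scheme share three tasks: compensating the drift as it accumulates, cancelling what remains of it with a better precision, and providing the moves of the new scheme.

\begin{lemma}\label{refine}
Consider a scheme on $V$ with precision $\rho$, and let $N\geq1$. There are a section $V'\subset V$ and a scheme on $V'$ with precision $\rho/2$ and some length $l'$ such that:
\begin{itemize}
\item the $V'$-blocks have length at least $Nl'$;
\item if a $V'$-block $I$ of $x$ consists of the consecutive $V$-blocks $I_1,\dots,I_t$ and $c$ is admissible on $I$, then $c$ is admissible on each $I_j$ and
\begin{equation}\label{part}
|\Delta_{I_1\cup\dots\cup I_j}(x,c)|\leq23\rho\quad\text{for }1\leq j\leq t.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By (1), the spanning sets $\{R^{\min I}\ef(w),\ w\in\mathcal M_I\}$ attached to the $V$-blocks form a finite family. We pick a basis in each of them, and this defines $\mathcal F$. Let $b$ bound the length of the $V$-blocks. Lemma \ref{steer} with $r=4\rho$, $G=2b$, $r'=2\rho$ and $\eta=\rho/4$ gives an integer $s$. As moves may be negated, we obtain:
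\begin{itemize}
\item[$(*)$] given $|v|\leq2\rho$ and $V$-blocks $I_i,I_{i+2},\dots,I_{i+2s-2}$ taken from a consecutive sequence, we can choose one move in each of these $s$ blocks so that the sum of the effects is within $\rho/4$ of $v$ and all its partial sums have norm at most $10\rho$.
\end{itemize}
Put $l'=4sb$. Lemma \ref{mark}, applied to the first return map to $V$, gives a section $V'\subset V$ whose blocks consist of at least $Nl'$ blocks of $V$. Let $I=I_1\cup\dots\cup I_t$ be a $V'$-block of $x$. Note that $t\geq4s$.

\emph{The default.} We start from the defaults $\bar c_{I_j}$. We add a move in each block of even index, from left to right, and we write $z_j$ for the resulting drift on $I_1\cup\dots\cup I_j$, with $z_0=0$. Let $j$ be even and assume $|z_{j-2}|\leq\rho$. Before the move in $I_j$ is added, the drift up to $I_j$ has norm at most $3\rho$ by (3). By (4) we can choose this move so that $|z_j|\leq\rho$. In this way $|z_j|\leq2\rho$ for all $j$.

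We then add the moves in $I_1,I_3,\dots,I_{2s-1}$ given by $(*)$ for $v=-z_t$. The resulting control $\bar c_I$ satisfies
$$|\Delta_I(x,\bar c_I)|<\rho/2\quad\text{and}\quad|\Delta_{I_1\cup\dots\cup I_j}(x,\bar c_I)|<13\rho\ \text{ for all }j.$$
The blocks $I_j$, their defaults and their moves are locally constant, and these two conditions are open. So the moves we added may be replaced by a locally constant choice, in the same blocks, for which both conditions still hold.

\emph{The moves.} Let $\mathcal M_I$ consist of all sums of one move in each of the blocks $I_{2s+1},I_{2s+3},\dots,I_{4s-1}$, such that the sum of the effects has norm at most $2\rho$ and its partial sums have norm at most $10\rho$. This set is locally constant and symmetric, and it contains $0$. Its elements are supported in the first $l'$ times of $I$. Applying $(*)$ to $|v|\leq3\rho/2$ gives (4) for the precision $\rho/2$.

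In a control $\bar c_I+w$ with $w\in\mathcal M_I$, each block $I_j$ has received at most one move. This control is therefore admissible on each $I_j$, and in particular it takes its values in $D$. Finally (\ref{part}) follows by adding the bounds $13\rho$ and $10\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Put $\rho_k=2^{-k}\epsilon/30$. Lemma \ref{first} with $\rho=\rho_1$ gives $\ell$ and a scheme on $U_1=U$. By Lemma \ref{refine} we get sections $U_1\supset U_2\supset\cdots$ and schemes on $U_k$ with precision $\rho_k$ and length $l_k$, the $U_k$-blocks having length at least $kl_k$.

Let $\Omega_k$ be the set of $(x,c)\in X\times D^\Z$ such that $c$ is admissible on every $U_k$-block of $x$. These sets are closed, invariant and decreasing, and they project onto $X$. By compactness $\Omega=\bigcap_k\Omega_k$ is a subshift which projects onto $X$.

Let $Z_k=\bigcup_{0\leq j<l_k}T^jU_k$. It has measure at most $1/k$ for every invariant measure. If $(x,c)\in\Omega$ and $x\notin Z_k$, then $c_0$ is given by the default of level $k$, so it is determined by $x$. Thus $x$ has a single preimage in $\Omega$ as soon as its orbit avoids the null set $\bigcap_kZ_k$. The extension is strongly isomorphic.

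For $\omega=(x,c)\in\Omega$ let $a_k$ be the largest nonpositive $U_k$-marker of $x$, and put
$$u_k(\omega)=\Delta_{\llbracket a_k,0\rrbracket}(x,c).$$
The maps $u_k$ are continuous. The difference $u_{k+1}(\omega)-u_k(\omega)$ is the drift on $\llbracket a_{k+1},a_k-1\rrbracket$, so its norm is at most $23\rho_k$ by (\ref{part}). Hence $(u_k)$ converges uniformly to a continuous map $u$. Consider the vector
$$u_k(\omega)-Ru_k(T^{-1}\omega)-g(x)-p(c_0).$$
It is zero when $a_k<0$. When $a_k=0$, it is the opposite of the drift of $c$ on the preceding $U_k$-block, and its norm is less than $5\rho_k$. Letting $k\rightarrow\infty$ gives (1).

Assume that $0$ is not among the first $\ell$ times of its $U$-block. Then $c_n$ and $g(T^nx)$ vanish from time $0$ to the end of this block, and $u_1(\omega)$ is the drift on the whole block. We conclude that $|u(\omega)|\leq5\rho_1+23\sum_k\rho_k=51\rho_1\leq\epsilon$.
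\end{proof}

\section{Embedding subshifts in toral automorphisms}

\subsection{Irreducible automorphisms}\label{irr}
Let $B\in GL_m(\Z)$ be ergodic, with a characteristic polynomial which is irreducible over $\mathbb Q$. Its eigenvalues are simple. So there are a Euclidean norm $|\cdot|$ on $\R^m$, a number $\kappa\in(0,1)$ and an orthogonal invariant splitting $\R^m=E^s\oplus E^c\oplus E^u$ such that $B|_{E^s}$ and $B^{-1}|_{E^u}$ have norm at most $\kappa$, and $B|_{E^c}$ is an isometry. By Kronecker's theorem $E^u\neq\{0\}$. We write $p^s,p^c,p^u$ for the projections, and $\|y\|$ for the least norm of a lift of $y\in\T^m$.

\begin{prop}\label{split}
For every $\epsilon>0$ there is an integer $L_0$ with the following property. Let $X$ be an aperiodic subshift, $U$ a section with blocks of length at least $2L_0$, and $e:X\rightarrow\T^m$ a continuous map vanishing outside $U$. Then there are a subshift $\Omega$, which is a strongly isomorphic extension of $X$, and a continuous map $\psi:\Omega\rightarrow\T^m$ such that
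$$\psi=B\psi\circ T^{-1}+e,$$
and $\|\psi(T^n\omega)\|\leq\epsilon$ whenever $n$ is at distance at least $L_0$ from the $U$-markers of $\omega$. When $B$ is hyperbolic one can take $\Omega=X$.
\end{prop}

\begin{proof}
As $X$ is zero-dimensional, $e$ has a continuous lift $\tilde e:X\rightarrow[-1,1]^m$ vanishing outside $U$. We apply Proposition \ref{core} with $E=E^c$, $R=B|_{E^c}$, $p=p^c$, $g=p^c\tilde e$ and $\epsilon/2$. The bound $r_0$ depends only on $B$, so $\ell$ depends only on $B$ and $\epsilon$. We will take $L_0\geq\ell$. Let $\Omega$ and $u^c$ be the resulting subshift and map. If $E^c=\{0\}$ we simply put $\Omega=X$, $c=0$, $u^c=0$ and $\ell=1$.

The map $f(x,c)=\tilde e(x)+c_0$ is continuous and bounded by a constant $C_0$ depending only on $B$. Along an orbit it vanishes outside the first $\ell$ times of each block. The maps
$$u^s=\sum_{j\geq0}B^jp^sf\circ T^{-j},\qquad u^u=-\sum_{j\geq1}B^{-j}p^uf\circ T^j$$
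are continuous, and $u=u^s+u^c+u^u$ satisfies $u=Bu\circ T^{-1}+f$. Since $c_0\in\Z^m$, the reduction $\psi$ of $u$ modulo $\Z^m$ solves the equation of the statement. At distance at least $L_0$ from the markers we have
$$|u|\leq\epsilon/2+\frac{2C_0\kappa^{L_0-\ell}}{1-\kappa},$$
which is at most $\epsilon$ for $L_0$ large enough.
\end{proof}

\subsection{Continuous shadowing}
Let now $A\in GL_d(\Z)$ be any ergodic automorphism. It may have Jordan blocks on the unit circle. We choose a basis of $\Z^d$ adapted to a maximal chain of rational invariant subspaces. Then $\T^d=\T^{m_1}\times\dots\times\T^{m_J}$ and $A$ is block lower triangular, with diagonal blocks $B_1,\dots,B_J$ as in Subsection \ref{irr}. In particular the first coordinate of $Ay$ is $B_1y_1$. We use the distance given by $\|y\|=\max_i\|y_i\|$, and the corresponding norm on $\R^d$.

A continuous map $\xi:X\rightarrow\T^d$ is a \textbf{pseudo-orbit with jumps in $U$} when $\xi=A\xi\circ T^{-1}$ outside $U$. Along each $U$-block it then follows a true orbit of $A$. Once a point $\omega$ is fixed, we write $\xi(n)$ for $\xi(T^n\omega)$, and similarly for other maps.

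\begin{prop}\label{shadow}
For every $\epsilon\in(0,1)$ there is an integer $L$ with the following property. Let $X$ be an aperiodic subshift, $U$ a section with blocks of length at least $2L$, and $\xi$ a pseudo-orbit with jumps in $U$. Then there are a subshift $\Omega$, which is a strongly isomorphic extension of $X$, and a continuous map $\Phi:\Omega\rightarrow\T^d$ with $\Phi\circ T=A\Phi$ such that for all $\omega\in\Omega$:
\begin{enumerate}
\item in every $U$-block $I$, we have $\|\Phi(n)-\xi(n)\|\leq\epsilon$ for all but at most $\epsilon\,\sharp I$ times $n$;
\item $\|\Phi_1(n)-\xi_1(n)\|\leq\epsilon$ for all $n$ at distance at least $L$ from the $U$-markers.
\end{enumerate}
When $A$ is hyperbolic one can take $\Omega=X$.
\end{prop}

\begin{proof}
We argue by induction on $J$. For $J=1$ we apply Proposition \ref{split} to $e=A\xi\circ T^{-1}-\xi$ and put $\Phi=\xi+\psi$. Each block has at most $2L_0$ exceptional times, so any $L\geq L_0/\epsilon$ is suitable.

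For $J>1$ we write $y=(y',y_J)$ and $Ay=(A'y',By_J+Cy')$. Let $L_0$ be given by Proposition \ref{split} for $B$ and $\epsilon/2$, and fix an integer $n_0\geq4L_0/\epsilon$. We choose $0<\delta\leq\epsilon/(2n_0+2)$ so small that any sequence in $\T^{m_J}$ of the form
$$z(0)=0,\qquad z(j)=Bz(j-1)+Cy'(j-1)\ \text{ with }\|y'(j-1)\|\leq\delta$$
satisfies $\|z(j)\|\leq\epsilon/2$ for $j\leq n_0$. Let $L$ be at least $n_0^2$ and at least the constant given by the induction hypothesis for $A'$ and $\delta$. This hypothesis, applied to $\xi'$, yields $\Omega'$ and $\Phi'$.

We cut each $U$-block into intervals of length $n_0$ or $n_0+1$, by a rule depending only on its length. These intervals are the blocks of a section $V\supset U$. Define a continuous map $\zeta:\Omega'\rightarrow\T^{m_J}$ as follows. At the first time of a $V$-block it is equal to $\xi_J$, and at the other times
$$\zeta(n)=B\zeta(n-1)+C\Phi'(n-1).$$
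The map $e=B\zeta\circ T^{-1}+C\Phi'\circ T^{-1}-\zeta$ vanishes outside $V$. The subshift $\Omega'$ is aperiodic, as an extension of $X$. So Proposition \ref{split} gives a strongly isomorphic extension $\Omega$ of $\Omega'$ and a map $\psi$. Then $\Phi=(\Phi',\zeta+\psi)$ is equivariant, and it inherits (2) from $\Phi'$.

Inside a $V$-block, $\xi_J$ obeys the same recursion as $\zeta$, with $\xi'$ in place of $\Phi'$. If $\|\Phi'-\xi'\|\leq\delta$ throughout the block, then $\|\zeta-\xi_J\|\leq\epsilon/2$ throughout the block, by the choice of $\delta$. The other $V$-blocks cover at most $(n_0+1)\delta\,\sharp I$ times of a $U$-block $I$. Moreover $\|\psi\|\leq\epsilon/2$ at all but $2L_0\,\sharp I/n_0$ times of $I$. Both numbers are at most $\epsilon\,\sharp I/2$, which proves (1).
\end{proof}

\subsection{Closed invariant sets over a subshift}
The next lemma explains why the sets we build are symbolic, although $A$ need not be expansive.

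\begin{lemma}\label{symb}
Let $Y\subset\T^d$ be a closed $A$-invariant set and $\pi:Y\rightarrow X$ a strongly isomorphic extension of a subshift. Then $Y$ is topologically conjugate to a subshift.
\end{lemma}

\begin{proof}
It suffices to show that $Y$ is totally disconnected and that $A$ is expansive on it. For $\delta>0$, the set of $x$ whose fiber has diameter at least $\delta$ is closed and null. It contains no half-orbit, since otherwise it would carry an invariant measure. Therefore
\begin{equation}\label{prox}
\liminf_{n\rightarrow+\infty}\operatorname{diam}A^n\pi^{-1}(x)=\liminf_{n\rightarrow-\infty}\operatorname{diam}A^n\pi^{-1}(x)=0\quad\text{for all }x\in X.
\end{equation}

Let $y,y'\in Y$ satisfy $\|A^n(y-y')\|\leq\gamma$ for all $n\in\Z$. If $\gamma$ is small enough, then $\pi y=\pi y'$ because $X$ is expansive. Moreover $y-y'$ has a lift $v$ with $|A^nv|=\|A^n(y-y')\|$ for all $n$. The vectors with a bounded two-sided orbit form an invariant subspace, on which the maps $A^n$, $n\in\Z$, are uniformly bounded. So $|v|\leq C|A^nv|$ for all $n$ and some constant $C$. By (\ref{prox}) we get $v=0$. This proves expansiveness, and we fix such a $\gamma$.

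Suppose that a connected set $Y_0\subset Y$ contains two distinct points $y,y'$. It lies in a single fiber, and $\|A^{n_0}(y-y')\|>\gamma$ for some $n_0$. By (\ref{prox}) there are $a_j<n_0<b_j$ such that $A^{a_j}Y_0$ and $A^{b_j}Y_0$ have diameter less than $1/j$. By connectedness there is $z_j\in Y_0$ with
$$\max_{a_j\leq n\leq b_j}\|A^n(y-z_j)\|=\gamma.$$
Let $n_j$ realize this maximum. By uniform continuity of $A$ and $A^{-1}$, both $n_j-a_j$ and $b_j-n_j$ tend to infinity. A limit point of $(A^{n_j}y,A^{n_j}z_j)$ is then a pair of distinct points of $Y$ whose orbits stay within $\gamma$ of each other. This contradicts expansiveness.
\end{proof}

\subsection{Proof of the embedding theorems}
It remains to write the subshift into a pseudo-orbit in such a way that it can be read from any shadowing orbit. We use the following separated sets.

\begin{lemma}[Pfister--Sullivan {\cite[Proposition 2.1]{PS}}]\label{ps}
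Let $\nu$ be an ergodic measure of a topological system $(M,S)$ and let $h^*<h(\nu)$. There is $\delta>0$ such that, for every neighborhood $\mathcal N'$ of $\nu$ and every large enough $K$, some finite set $\Gamma\subset M$ satisfies:
\begin{itemize}
\item $\sharp\Gamma\geq e^{h^*K}$;
\item $\frac1K\sum_{0\leq j<K}\delta_{S^jy}\in\mathcal N'$ for all $y\in\Gamma$;
\item for $y\neq y'$ in $\Gamma$, the distance between $S^jy$ and $S^jy'$ exceeds $\delta$ for at least $\delta K$ values of $j\in\llbracket0,K-1\rrbracket$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{loc}]
We measure the distance between two probability measures by $\sup_f|\mu(f)-\mu'(f)|$, over the $1$-Lipschitz functions $f$ with $|f|\leq1$. Fix $\htop(X)<h^*<h(\nu)$. Choose $\eta\in(0,1)$ such that $(1-\eta)h^*>\htop(X)$ and $\mathcal N$ contains the closed ball of radius $6\eta$ at $\nu$. Let $\delta$ be given by Lemma \ref{ps}.

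Let $v\neq0$ be an unstable vector of $B_1$, so small that $\|v\|=|v|$. Let $\kappa$ be the contraction rate attached to $B_1$, and $z\in\T^d$ a point with first coordinate $v$. We fix
$$0<\epsilon<\min\big(\eta,\ \delta/2,\ (1-\kappa)|v|/2\big)$$
and take $L$ from Proposition \ref{shadow}. We then choose $K\geq2L$ with $K>(1-\eta)(K+2L+1)$, large enough for Lemma \ref{ps} to give a set $\Gamma$ for the ball $\mathcal N'$ of radius $\eta$ at $\nu$. Put
$$M=K+3L+1,\qquad N=M+L+1+t(K+2L+1).$$
For $t$ large we have $Kt\geq(1-\eta)(N+1)$, and $X$ has at most $e^{(1-\eta)h^*N}\leq\sharp\Gamma^t$ words of length $N$ or $N+1$. We fix such a $t$ and an injection of these words into $\Gamma^t$.

\emph{The pseudo-orbit.} Consider the pieces of orbit
$$P_j=(A^{-j}z,\dots,z,\dots,A^Lz),\qquad Q(y)=(y,Ay,\dots,A^{K-1}y).$$
The time at which $P_j$ passes through $z$ is called its \textbf{peak}. By Lemma \ref{mark}, $X$ has a section $U$ with blocks of length $N$ or $N+1$. Let $I$ be a $U$-block of $x$ and let $(y^1,\dots,y^t)\in\Gamma^t$ be the code of the word $x|_I$. Along $I$ we define $\xi$ as the concatenation
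$$P_{M'}\ Q(y^1)\ P_L\ Q(y^2)\ P_L\ \cdots\ Q(y^t)\ P_L,$$
where $M'=M$ if $\sharp I=N$ and $M'=M+1$ otherwise. We call $P_{M'}$ the long piece of $I$. The map $\xi$ is locally constant. It is a pseudo-orbit with jumps in the section whose blocks are the pieces, and each piece has length at least $2L$. Let $\Omega$ and $\Phi$ be given by Proposition \ref{shadow} for this section, and put $Y=\Phi(\Omega)$.

\emph{Recovering the markers.} Let $\omega\in\Omega$ lie over $x$. Say that a time $n$ is \textbf{low} if $\|\Phi_1(n)\|<(1+\kappa)|v|/2$. This depends only on $\Phi(\omega)$. By item (2) of Proposition \ref{shadow} and the choice of $\epsilon$, peaks are not low. For the same reason, in a long piece all the times before the peak are low, except possibly the first $L$ of them. So the peak of a long piece is not low and is immediately preceded by $M-L=K+2L+1$ low times.

Conversely let $n$ have these two properties, and let $n'<n\leq n''$ be consecutive peaks. As $n'$ is not low, $n-n'>K+2L+1$. Two consecutive peaks with a piece $Q(y)$ between them are exactly $K+2L+1$ apart. Hence $n''$ is the peak of a long piece, which starts at $n'+L+1$. The times from $n'+2L+1$ to $n''-1$ are low, and this forces $n=n''$.

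Thus $\Phi(\omega)$ determines the peaks of the long pieces. The next $U$-marker comes exactly $L+1+t(K+2L+1)$ steps after such a peak. So $\Phi(\omega)$ determines the $U$-markers of $x$, and the positions of all the pieces.

\emph{Recovering the words.} Assume $\Phi(\omega)=\Phi(\omega')$, and let $Q(y)$ and $Q(y')$ be the pieces used for $\omega$ and $\omega'$ at the same position. By item (1) of Proposition \ref{shadow}, they are within $2\epsilon<\delta$ of each other at all but $2\epsilon K<\delta K$ times. Hence $y=y'$. The points $\omega$ and $\omega'$ therefore lie over the same $x$.

It follows that the projection $\Omega\rightarrow X$ factors as $\pi\circ\Phi$, where $\pi:Y\rightarrow X$ is equivariant and onto. By compactness $\pi$ is continuous. Its fibers are the images under $\Phi$ of the fibers of $\Omega\rightarrow X$, so it is strongly isomorphic. By Lemma \ref{symb}, $Y$ is conjugate to a subshift.

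\emph{The invariant measures.} Let $f$ be $1$-Lipschitz with $|f|\leq1$, and consider the average of $f(\Phi(n))$ over a $U$-block. Replacing $\Phi$ by $\xi$ changes it by at most $3\epsilon$. Restricting the average to the pieces $Q(y)$ changes it by at most $2\eta$. The result is within $\eta$ of $\nu(f)$. So every limit of Birkhoff averages of $f$ on $Y$ is within $6\eta$ of $\nu(f)$, and all invariant measures of $Y$ belong to $\mathcal N$.

Finally, if $X$ is minimal, any minimal subset of $Y$ is mapped onto $X$ by $\pi$. It has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write the characteristic polynomial of $A$ as $\chi_0\chi_1$, where $\chi_0$ is a product of cyclotomic polynomials and $\chi_1$ has no cyclotomic factor. The kernel of $\chi_1(A)$ is a rational invariant subspace. On the corresponding subtorus $A$ is ergodic, and its Haar measure $\nu$ has entropy $\sum_{|\lambda|>1}\log|\lambda|=\htop(A)$, the sum being over the eigenvalues of $A$. We apply Theorem \ref{loc} on this subtorus.
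\end{proof}

\section{Embeddings without extension}

We now examine the hypotheses and the conclusion of Theorem \ref{main}. For ergodic $A$ the entropy inequality must be strict. Indeed, if $\htop(X)=\htop(A)$, a measure of maximal entropy of $X$ lifts to a measure on $Y$ with entropy $\htop(A)$. This is the Haar measure by \cite{Berg}, so $Y=\T^d$, which is not conjugate to a subshift.

The need for an extension comes from the lack of homoclinic points, as in \cite{Li2,LS2}. Let $A\in GL_d(\Z)$, and let $E^s$ and $E^u$ be the sums of its generalized eigenspaces for the eigenvalues of modulus less than and greater than one. The span $W$ of $\Z^d\cap(E^s\oplus E^u)$ is rational and invariant. Its image $H$ in $\T^d$ is the largest invariant subtorus on which $A$ is hyperbolic, so $\hhyp(A)=\htop(A|_H)$.

\begin{lemma}\label{homo}
If $y\in\T^d$ and $A^ny\rightarrow0$ as $|n|\rightarrow\infty$, then $y\in H$.
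\end{lemma}

\begin{proof}
For large $n$, the shortest lifts of the points $A^ny$ form an orbit of $A$ in $\R^d$ which tends to zero. So $y$ has a lift $v^s\in E^s$, and similarly a lift $v^u\in E^u$. The vector $v^s-v^u$ is an integer vector, hence it lies in $W$. As $W$ is invariant, it contains the stable component $v^s$ of this vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The first assertion is classical. It also follows from the proof of Theorem \ref{loc} applied to $A|_H$: in that case $\Omega=X$, and $\pi\circ\Phi$ is the identity.

For the second one, take a mixing subshift of finite type $\Sigma$ with $\hhyp(A)<\htop(\Sigma)<h$ and a Sturmian subshift $S$. The subshift $X=\Sigma\times S$ is aperiodic and has entropy $\htop(\Sigma)$. Suppose that $\Phi:X\rightarrow\T^d$ is a topological embedding, and fix $(x_0,s)\in X$. If $x\in\Sigma$ differs from $x_0$ at finitely many coordinates, then $\Phi(x,s)-\Phi(x_0,s)\in H$ by Lemma \ref{homo}. Such points $x$ are dense in $\Sigma$, so $\Phi(\Sigma\times\{s\})$ is contained in a coset of $H$. The entropy of the compact set $\Sigma\times\{s\}$ is $\htop(\Sigma)$, whereas that of a coset of $H$ is $\hhyp(A)$. This is a contradiction.
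\end{proof}

When $H=\{0\}$, Lemma \ref{homo} even rules out the Sturmian subshifts, since each of them contains two distinct points which differ at finitely many coordinates. By Theorem \ref{main}, they nevertheless have minimal strongly isomorphic extensions inside every toral automorphism of positive entropy.

\end{document}
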